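# Infinitely many nodal solutions of the Hamiltonian Brezis–Nirenberg system on the whole critical hyperbola

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Xuanyuan found infinitely many sign-changing solutions of a linearly perturbed critical Lane–Emden system in the ball. They assumed $7\le N\le 11$, a short interval of exponents, and a nondegeneracy hypothesis. We prove this conclusion for every $N\ge4$, every point of the critical hyperbola and every size of the perturbation, with no nondegeneracy hypothesis. We also treat general linear perturbations, a class of symmetric domains, and part of the case $N=3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain. We study

$$
\begin{cases}
-\Delta u=|v|^{p-1}v+\alpha u+\beta_1v&\text{in }\Omega,\\
-\Delta v=|u|^{q-1}u+\beta_2u+\alpha v&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
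\end{cases}\tag{S}
$$

where $\alpha,\beta_1,\beta_2\in\mathbb R$ and

$$
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N,\qquad 0<p\le q .
$$

The term $\beta_1v$ is of lower order only when $p>1$, so **we always take $\beta_1=0$ if $p\le1$.** With $Q(u,v)=\beta_1v^2+2\alpha uv+\beta_2u^2$, the energy is

$$
I(u,v)=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{|u|^{q+1}}{q+1}-\frac{|v|^{p+1}}{p+1}-\frac12Q(u,v)\Big).
$$

The small parameter of [GX] is absorbed in the coefficients.

### Known results

The scalar problem $-\Delta u=|u|^{4/(N-2)}u+\lambda u$ of [BN] has infinitely many sign-changing solutions in the ball for every $\lambda>0$. This is due to Fortunato and Jannelli [FJ] for $N\ge4$, and to Sun, Wei and Yang [SWY] for $N=3$. For $N\ge7$ it holds in every smooth bounded domain [DS, SZ].

For (S), nontrivial or positive solutions were obtained in [HMV, GS], and blowing-up solutions in [KP]. To my knowledge, the best result on infinitely many solutions for $p\neq q$ is that of Guo and Xuanyuan [GX, Theorem 1.1]. It gives sign-changing solutions of arbitrarily large energy under the following assumptions:

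- $\Omega$ is the unit ball and $\alpha=\beta_1=0<\beta_2$;
- either $N=7$ and $\frac{11+\sqrt{57}}{16}<p<\frac75$, or $8\le N\le11$ and $1<p<\min\{\frac N{N-2},\frac{N+6}{2(N-3)}\}$;
- **(H)** the system has a nondegenerate positive radial solution.

They verify (H) for $N\ge8$, $1<p<\frac{N-1}{N-2}$ and small $\beta_2$.

### New results

Our condition on the coefficients involves only signs.

> **(L)** If $p<q$, the list $\beta_1,\alpha,\beta_2$ has a nonzero entry, and its first nonzero entry is positive. If $p=q$, then $\beta_1+2\alpha+\beta_2>0$.

For $p<q$ this is the sign condition of [KP]. For $N\ge4$ write $x=(\zeta_1,\zeta_2,y)\in\mathbb C\times\mathbb C\times\mathbb R^{N-4}$ and $P_k=\operatorname{Im}[(\zeta_1\bar\zeta_2)^k]$. For $N=3$ write $x=(\zeta_1,y)\in\mathbb C\times\mathbb R$ and $P_k=\operatorname{Im}[\zeta_1^k]$.

**Theorem 1.** *Let $N\ge4$, let $(p,q)$ be any point of the critical hyperbola as above, and assume (L). Let $\Omega$ be the unit ball, or any smooth bounded domain that contains $0$ and is invariant under all maps $x\mapsto(e^{i\theta_1}\zeta_1,e^{i\theta_2}\zeta_2,y)$. Then for every large integer $k$ there is a solution $(u_k,v_k)\in C^2(\overline\Omega)^2$ of (S) such that:*

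1. *$u_k$ and $v_k$ both change sign and vanish on $\{P_k=0\}$;*
2. *$I(u_k,v_k)\to+\infty$ as $k\to\infty$;*
3. *if $\beta_1,\beta_2\ge0$, then $\operatorname{sgn}u_k=\operatorname{sgn}v_k=\operatorname{sgn}P_k$ in $\Omega$, so each component has exactly $2k$ nodal domains.*

In particular, the conclusion of [GX, Theorem 1.1] holds **for all $N\ge4$, all $(p,q)$ and all $\beta_2>0$, without (H)**. Exponents $p\le1$ are included. Taking $p=1$ gives infinitely many solutions of

$$\Delta^2u=|u|^{8/(N-4)}u+\lambda u\ \text{ in } B_1,\qquad u=\Delta u=0\ \text{ on }\partial B_1,$$

for all $\lambda>0$ and $N\ge5$, including the critical dimensions $5,6,7$.

**Theorem 2.** *Let $N=3$, $p<q$ and $\beta_1>0$. Let $\Omega$ be invariant under rotations of $\zeta_1$. Then the conclusions of Theorem 1 hold.*

Condition (L) is necessary for the nodal pattern in item 3 when $p\ge1$.

**Theorem 3.** *Let $\Omega$ be the unit ball, $N\ge3$ and $p\ge1$. If (L) fails, then for large $k$ no solution in $C^2(\overline\Omega)^2$ satisfies $\operatorname{sgn}u=\operatorname{sgn}v=\operatorname{sgn}P_k$ in $\Omega$.*

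Our solutions differ from the crown-shaped ones of [GX]. We do not settle existence for $N=3$ when $\beta_1=0$ or $p=q$.

### Method

On part of the hyperbola the positive bubble decays too slowly for the Brezis–Nirenberg test function argument. We work in a symmetry class whose compactness threshold is instead set by a sign-changing bubble. The moments of order less than $k$ vanish in this class. The bubble therefore decays faster than any prescribed power once $k$ is large, and the linear terms dominate all truncation errors.

The dual method comes from [CE, HMV], and odd reflection across thin sectors from [FJ]. The circle action on $\mathbb C^2$ was used for entire Lane–Emden solutions in [CS]. Sign-changing bubbles were used to overcome a critical dimension, by gluing, in [SWY]. For $p\le1$ we add the bubble to a solution of least energy, in the spirit of [ABC].

## 2. Preliminaries

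Put

$$a=\frac N{q+1},\quad b=\frac N{p+1},\quad d=b-a\ge0,\quad r=\frac{q+1}q,\quad s=\frac{p+1}p,\quad \nu=1+\frac2N.$$

Then

$$a+b=N-2,\qquad \frac Ns=pb=a+2,\qquad \frac Nr=qa=b+2,\qquad \frac1r+\frac1s=\nu.$$

In particular $pq>1$ and $q>1$. Hence

$$r\le s<q+1,\qquad r<p+1,\qquad\text{and}\quad s<p+1\ \text{ if }p>1.\tag{2.1}$$

Let $\Gamma h$ be the Newtonian potential of $h$, and let $K$ be the inverse of the Dirichlet operator $-\Delta$ on $\Omega$. Let $\kappa_0$ be the norm of $\Gamma:L^s(\mathbb R^N)\to L^{q+1}(\mathbb R^N)$. It is finite by the Hardy–Littlewood–Sobolev (HLS) inequality.

### The symmetry class

For $N\ge4$, call $h$ *$k$-symmetric* if

$$h(e^{i\theta}\zeta_1,e^{i\theta}\zeta_2,y)=h(x)\ \ (\theta\in\mathbb R),\qquad h(e^{i\pi/k}\zeta_1,\zeta_2,y)=h(\bar\zeta_1,\bar\zeta_2,y)=-h(x).$$

For $N=3$, omit $\zeta_2$ and the first condition. Let $L^t_k$ be the space of $k$-symmetric functions in $L^t$. For $1<t<\infty$ its dual is $L_k^{t'}$. The operators $K$ and $\Gamma$ preserve $k$-symmetry, as do odd nonlinearities and the map

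$$h\mapsto h^\sharp:=|h|\operatorname{sgn}P_k .$$

Continuous $k$-symmetric functions vanish on $\{P_k=0\}$.

Let $D=\{0<\arg(\zeta_1\bar\zeta_2)<\pi/k\}$, or $D=\{0<\arg\zeta_1<\pi/k\}$ if $N=3$. The set $\{P_k\ne0\}$ consists of $2k$ rotated copies of $D$. Put $\Omega_k=\Omega\cap D$. Removing the codimension-two sets $\{\zeta_j=0\}$ does not disconnect $\Omega$, so polar coordinates show that $\Omega_k$ is connected.

A $k$-symmetric function in $H_0^1(\Omega)$ restricts to an element of $H_0^1(\Omega_k)$, by approximation with smooth $k$-symmetric functions. If $\Omega\subset B_{R_0}$, the one-dimensional Poincaré inequality in $\arg\zeta_1$ gives

$$\int_{\Omega_k}|\nabla h|^2\ge\frac{k^2}{R_0^2}\int_{\Omega_k}h^2\qquad(h\in H^1_0(\Omega_k)).\tag{2.2}$$

Thus $K$ has norm at most $R_0^2k^{-2}$ on $L^2_k(\Omega)$.

Let $\kappa_k>0$ be the norm of $\Gamma:L_k^s(\mathbb R^N)\to L_k^{q+1}(\mathbb R^N)$, and put

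$$c_k^*=\frac2N\,\kappa_k^{-N/2}.$$

**Lemma 4.** *For $g\in L^s_k(\mathbb R^N)$ we have $|\Gamma g|\le\Gamma g^\sharp$ in $D$. Moreover,*

$$\|K\|_{L^s_k(\Omega)\to L_k^{q+1}(\Omega)}\le\kappa_k\le(2k)^{-2/N}\kappa_0 .$$

*Proof.* By density we may assume that $g$ is bounded and compactly supported. Then $\Gamma g$ and $\Gamma g^\sharp$ are continuous and vanish on $\partial D$ and at infinity. The maximum principle gives

$$|\Gamma g|\le\Gamma g^\sharp\le\Gamma(|g|1_D)\quad\text{in }D.$$

Hence $\|\Gamma g\|_{q+1}\le(2k)^{\frac1{q+1}-\frac1s}\kappa_0\|g\|_s$, and the exponent equals $-2/N$. If $g$ vanishes outside $\Omega$, the maximum principle also gives $|Kg|\le Kg^\sharp\le\Gamma g^\sharp$ in $\Omega_k$. ∎

By duality, $K$ and $\Gamma$ have the same respective norms as maps $L^r_k\to L_k^{p+1}$.

### Regularity

**Lemma 5.** *Suppose $(u,v)\in L^{q+1}(\Omega)\times L^{p+1}(\Omega)$ satisfies*

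$$u=K(|v|^{p-1}v+\alpha u+\beta_1v),\qquad v=K(|u|^{q-1}u+\beta_2u+\alpha v).$$

*Then $u,v\in C^2(\overline\Omega)$.*

*Proof.* We reduce to a scalar inequality and use the Brezis–Kato argument. Let $m=b/a\ge1$. For $h\in L^s(\Omega)$ we have

$$|Kh|^m\le mK\big(|Kh|^{m-1}|h|\big).$$

For smooth $h$, this follows by applying the maximum principle to $((Kh)^2+\eta^2)^{m/2}-\eta^m$, using convexity, and letting $\eta\to0$. The general case follows by density, since $\frac{m-1}{q+1}+\frac1s=\frac1r$.

Set $W=1+|v|+|u|^m\in L^{p+1}$. Then $|\Delta u|\le CW^p$ and $|\Delta v|\le CW^{q/m}$. Since $1-\frac1m+p=\frac qm=1+\frac2b$, we obtain

$$W\le1+CK(W^{2/b}W),\qquad W^{2/b}\in L^{N/2}.$$

Thus $W\le C_M+S_MW$, where $S_Mh=CK(W^{2/b}1_{\{W>M\}}h)$.

Fix $t\in(p+1,\infty)$ and note that $p+1>N/(N-2)$. By HLS and Hölder, for large $M$ the positive operator $S_M$ has norm at most $1/2$ on both $L^{p+1}$ and $L^t$. Iteration gives $W\le\sum_{j\ge0}S_M^jC_M\in L^t$. So $u,v\in L^t$ for all finite $t$, and the $W^{2,t}$ and Schauder estimates finish the proof. ∎

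## 3. The dual functional

In this section $k$ is large and constants are independent of $k$. Let

$$X=L^r_k(\Omega)\times L^s_k(\Omega),\qquad X^*=L_k^{q+1}(\Omega)\times L_k^{p+1}(\Omega),$$

and define

$$T_0(f,g)=(Kg,Kf),\qquad A(u,v)=(\beta_2u+\alpha v,\ \alpha u+\beta_1v).$$

By Lemma 4, $T_0:X\to X^*$ has norm $O(k^{-2/N})$. By (2.1) and Rellich's theorem, $A:X^*\to X$ is bounded and $AT_0:X\to X$ is compact. Therefore

$$T=\sum_{j\ge0}(T_0A)^jT_0:X\to X^*$$

is well defined and symmetric, $\|T\|=O(k^{-2/N})$, and $T-T_0$ is compact. The pair $z=(u,v)=Tw$ is the unique solution in $X^*$ of $z=T_0(w+Az)$, that is, of

$$Lz:=(-\Delta v,-\Delta u)-Az=w,\qquad z|_{\partial\Omega}=0 .$$

If $w$ is bounded, the series also converges in $L^2$ by (2.2). In that case

$$Tw\in H_0^1(\Omega)^2,\qquad\|Tw-T_0w\|_2\le Ck^{-2}\|T_0w\|_2.\tag{3.1}$$

For $w=(f,g)\in X$ define

$$\Psi(w)=\frac1r\|f\|_r^r+\frac1s\|g\|_s^s,\qquad\Phi(w)=\Psi(w)-\frac12\langle w,Tw\rangle .$$

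Then $\Phi\in C^1(X)$ and $\Phi'(w)=(|f|^{r-2}f,|g|^{s-2}g)-Tw$. At a critical point, $(u,v)=Tw$ satisfies $f=|u|^{q-1}u$ and $g=|v|^{p-1}v$. By Lemma 5 it is a classical solution of (S), and $I(u,v)=\Phi(w)$.

Since $\|T\|\to0$, for large $k$ we have

$$\Phi\ge\tfrac12\quad\text{on }\{\Psi=1\}.\tag{3.2}$$

There are also $\theta\in(0,1)$ and $c_0>0$, independent of large $k$, such that

$$\Phi(w)-\big\langle(\theta f,(1-\theta)g),\Phi'(w)\big\rangle\ge c_0\big(\Psi(w)-\tfrac12\big).\tag{3.3}$$

Indeed, the left side equals

$$\Big(\frac1r-\theta\Big)\|f\|_r^r+\Big(\frac1s-1+\theta\Big)\|g\|_s^s+\Big(\theta-\frac12\Big)\Big(\langle(f,0),T(f,0)\rangle-\langle(0,g),T(0,g)\rangle\Big).$$

If $p>1$, then $r,s<2$ and we take $\theta=1/2$. This also shows that all critical values are nonnegative when $p>1$.

If $p\le1$, take $\theta\in(1-\frac1s,\frac1r)$. Since $\beta_1=0$, the first component of $T(f,0)$ vanishes, so $\langle(f,0),T(f,0)\rangle=0$. Since $s\ge2$, the remaining quadratic term is at most $\|T\|(1+\|g\|_s^s)$ in absolute value. This gives (3.3).

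**Lemma 6.** *Suppose $\Phi(w_n)\to c$ and $\Phi'(w_n)\to0$. Then a subsequence converges weakly to a critical point $w$. Either the convergence is strong, or $c\ge\Phi(w)+c_k^*$.*

*Proof.* By (3.3), $w_n=(f_n,g_n)$ is bounded. Along a subsequence, $w_n\rightharpoonup w$, while $Tw_n\to Tw$ and $\Phi'(w_n)\to0$ almost everywhere. The formula for $\Phi'$ shows that $w_n$ converges almost everywhere, necessarily to $w$, and that $\Phi'(w)=0$.

Write $w_n-w=(\tilde f_n,\tilde g_n)$. Test $\Phi'(w_n)$ with $(f_n,0)$ and with $(0,g_n)$. By the Brezis–Lieb lemma and the compactness of $T-T_0$, the three quantities

$$\|\tilde f_n\|_r^r,\qquad\|\tilde g_n\|_s^s,\qquad\int\tilde f_nK\tilde g_n$$

have a common limit $\ell$ along a subsequence. For the same reasons, $c=\Phi(w)+(\nu-1)\ell$. Lemma 4 gives $\ell\le\kappa_k\ell^\nu$, so $\ell=0$ or $\ell\ge\kappa_k^{-N/2}$. ∎

Let $\mu$ be the infimum of the critical values of $\Phi$. It is finite by (3.3), and $\mu\le\Phi(0)=0$. Apply Lemma 6 to a minimizing sequence of critical points, and then use (3.3). This gives a critical point $w_0$ with

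$$\Phi(w_0)=\mu\le0,\qquad\Psi(w_0)\le\tfrac12.\tag{3.4}$$

If $p>1$, then $\mu=0$ and $w_0=0$.

Let $\mathcal P$ be the set of continuous paths $\gamma:[0,1]\to X$ with

$$\Psi(\gamma(0))<1<\Psi(\gamma(1)),\qquad\Phi(\gamma(0))\le\tfrac14,\quad \Phi(\gamma(1))\le\tfrac14 .$$

**Proposition 7.** *Suppose that for every large $k$ some $\gamma\in\mathcal P$ satisfies*

$$\max\Phi\circ\gamma<\mu+c_k^*.\tag{3.5}$$

*Then the conclusions of Theorem 1 hold.*

*Proof.* Let $c=\inf_{\gamma\in\mathcal P}\max\Phi\circ\gamma$. By (3.2) and (3.5), $\frac12\le c<\mu+c_k^*$.

The endpoint values are at most $\frac14<c$, so the general minimax principle [W, Theorem 2.8] applies. For any minimizing sequence of paths $\gamma_n$, it gives a Palais–Smale sequence $w_n$ at level $c$ with $\operatorname{dist}(w_n,\gamma_n([0,1]))\to0$. By Lemma 6 and the definition of $\mu$, a subsequence converges strongly to a critical point $w^k=(f^k,g^k)$ with $\Phi(w^k)\ge\frac12$. Put $(u_k,v_k)=Tw^k$.

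*Item 1.* If $u_k\equiv0$, then $|v_k|^{p-1}v_k+\beta_1v_k\equiv0$. Continuity and the boundary condition force $v_k\equiv0$, which is impossible. Likewise $v_k\not\equiv0$. Item 1 now follows from $k$-symmetry.

*Item 2.* Suppose $\Phi(w^k)$ is bounded along a subsequence. Then so is $\Psi(w^k)$, by (3.3). Hence $\|f^k\|_r^r+\|g^k\|_s^s=\langle w^k,Tw^k\rangle\to0$. This contradicts $\Phi(w^k)\ge\frac12$.

*Item 3.* Let $\beta_1,\beta_2\ge0$. Take a bounded $w\in X$ with both components nonnegative in $\Omega_k$, and put $(u,v)=Tw$. By (3.1) we may test the equations on $\Omega_k$ with the negative parts $u_-,v_-$. This gives

$$\int_{\Omega_k}\big(|\nabla u_-|^2+|\nabla v_-|^2\big)\le C\int_{\Omega_k}(u_-^2+v_-^2).$$

By (2.2), $u,v\ge0$ in $\Omega_k$ for large $k$. By density, $T$ preserves nonnegativity in $\Omega_k$ on all of $X$.

Consequently $\Phi(w^\sharp)\le\Phi(w)$ and $\Psi(w^\sharp)=\Psi(w)$, where $\sharp$ acts componentwise. We may therefore replace $\gamma_n$ by $\gamma_n^\sharp$ above, and then $u_k,v_k\ge0$ in $\Omega_k$. The strong maximum principle gives $u_k,v_k>0$ there. ∎

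From now on $k$ is fixed, and in Sections 4–6 new constants may depend on it.

## 4. An extremal with fast decay

Let $N\ge4$. The existence of equivariant extremals is proved in [CS]. We give a short proof in the form we need, following Lieb [Li].

**Proposition 8.** *There are $U\in L_k^{q+1}(\mathbb R^N)$ and $V\in L_k^{p+1}(\mathbb R^N)$, positive almost everywhere in $D$, such that, with $F=|U|^{q-1}U$ and $G=|V|^{p-1}V$,*

$$U=\Gamma G,\qquad V=\Gamma F,\qquad\int|U|^{q+1}=\int|V|^{p+1}=\ell_k:=\kappa_k^{-N/2}.$$

*If $p=q$, then $U=V$.*

*Proof.* Choose unit vectors $f_n\in L^r_k$ such that $V_n=\Gamma f_n$ satisfies $\|V_n\|_{p+1}\to\kappa_k$. Put $g_n=|V_n|^{p-1}V_n/\|V_n\|_{p+1}^p$. Then $\|g_n\|_s=1$ and

$$\kappa_k\ge\|\Gamma g_n\|_{q+1}\ge\int f_n\Gamma g_n=\|V_n\|_{p+1}\to\kappa_k .$$

These relations are preserved by norm-preserving dilations and by translations in $y$.

We use Hedberg's maximal function argument to prevent vanishing. For $g\in L^s$ let $\Theta(g)=\sup_{t>0}t^{N/(2s)}\|e^{t\Delta}g\|_\infty$, and let $\mathcal Mg$ be the Hardy–Littlewood maximal function. Then

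$$|\Gamma g|\le\int_0^\infty\min\{\mathcal Mg,\ \Theta(g)t^{-1-a/2}\}\,dt=C(\mathcal Mg)^{\frac a{a+2}}\,\Theta(g)^{\frac2{a+2}} .$$

Since $(q+1)\frac a{a+2}=s$, the maximal inequality yields $\inf_n\Theta(g_n)>0$ after discarding finitely many terms. After dilating and translating in $y$, we obtain points $x_n$ with zero $y$-component such that $|e^\Delta g_n(x_n)|\ge c>0$.

The functions $e^\Delta g_n$ are uniformly Lipschitz and bounded in $L^s$. Each is constant on the circle orbit of $x_n$, which has radius $|x_n|$. Hence $(x_n)$ is bounded.

The operator $\Gamma$ is compact from $L^r$ and from $L^s$ into $L^1_{\rm loc}$. So along a subsequence $V_n$ converges almost everywhere, $g_n\to g$ almost everywhere and weakly, and $\Gamma g_n\to\Gamma g$ almost everywhere. The function $e^\Delta g$ is nonzero at a limit point of $(x_n)$. Thus $\lambda:=\|g\|_s^s\in(0,1]$.

The Brezis–Lieb lemma, applied to $g_n$ and to $\Gamma g_n$, gives

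$$\kappa_k^{q+1}\le\|\Gamma g\|_{q+1}^{q+1}+\kappa_k^{q+1}(1-\lambda)^{\frac{q+1}s}\le\kappa_k^{q+1}\Big(\lambda^{\frac{q+1}s}+(1-\lambda)^{\frac{q+1}s}\Big).$$

Since $q+1>s$, we get $\lambda=1$, and $g$ attains $\kappa_k$. By Lemma 4 we may replace $g$ by $g^\sharp$.

Put $f=\kappa_k^{-q}|\Gamma g|^{q-1}\Gamma g$. Then $\|f\|_r=1$ and $\int g\,\Gamma f=\kappa_k$. Equality in Hölder's inequality gives $\Gamma f=\kappa_k|g|^{s-2}g$. The functions

$$F=\ell_k^{1/r}f,\qquad G=\ell_k^{1/s}g,\qquad U=\Gamma G,\qquad V=\Gamma F$$

satisfy the stated identities. In the connected set $D$, both $U$ and $V$ are nonnegative, nonzero and superharmonic, hence positive.

If $p=q$, then $(U-V)(F-G)\ge0$ pointwise, whereas

$$\int(U-V)(F-G)=-\int(F-G)\,\Gamma(F-G)\le0.$$

So $U=V$. ∎

The next estimate is the key point.

**Proposition 9.** *Let $E_R=\{|x|>R\}$. For $R\ge1$,*

$$\|U\|_{L^{q+1}(E_R)}+\|V\|_{L^{p+1}(E_R)}+\|F\|_{L^r(E_R)}+\|G\|_{L^s(E_R)}\le CR^{-k/q}.$$

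*Proof.* Let $h\in L^s_k$ be supported in $\overline B_\rho$. The rotation $\zeta_1\mapsto e^{i\pi/k}\zeta_1$ multiplies $h$ by $-1$. It multiplies $\zeta_1^j\bar\zeta_1^l$ by $e^{i\pi(j-l)/k}$, which differs from $-1$ when $j+l<k$. So $h$ is orthogonal to all polynomials of degree less than $k$.

Subtract from the kernel $\xi\mapsto|x-\xi|^{2-N}$ its Taylor polynomial of degree $k-1$ at $0$. For $|x|\ge2\rho$ this gives

$$|\Gamma h(x)|\le C\rho^k|x|^{2-N-k}\|h\|_1\le C\rho^{k+b}|x|^{2-N-k}\|h\|_s .$$

Integrating, and using HLS when $\rho\le R\le2\rho$, we obtain

$$\|\Gamma h\|_{L^{q+1}(E_R)}\le C(\rho/R)^k\|h\|_s\qquad(R\ge\rho).\tag{4.1}$$

The same holds with $(r,p+1)$ in place of $(s,q+1)$.

For $j\ge0$ put $\mathsf u_j=\|U\|_{L^{q+1}(E_{2^j})}$ and $\mathsf v_j=\|V\|_{L^{p+1}(E_{2^j})}$. Both tend to $0$. Split $G$ and $F$ into their restrictions to $B_1$, to the annuli $2^i<|x|\le2^{i+1}$ for $0\le i<j$, and to $E_{2^j}$. Every piece is $k$-symmetric. Applying HLS to the last piece and (4.1) to the others gives

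$$\mathsf u_j\le C2^{-kj}+C\sum_{i=0}^j2^{-k(j-i)}\mathsf v_i^p,\qquad \mathsf v_j\le C2^{-kj}+C\sum_{i=0}^j2^{-k(j-i)}\mathsf u_i^q .$$

Choose $\tau$ with $1/q<\tau<\min\{p,1\}$ and put $e_j=\mathsf u_j+\mathsf v_j^\tau$. Raise the second inequality to the power $\tau$ and add the first:

$$e_j\le C2^{-k\tau j}+\sum_{i=0}^j2^{-k\tau(j-i)}\varepsilon_ie_i,\qquad\varepsilon_i=C(\mathsf v_i^{p-\tau}+\mathsf u_i^{q\tau-1})\to0 .$$

Thus $M_j=2^{kj/q}e_j$ satisfies

$$M_j\le C+\sum_{i=0}^j2^{-k(\tau-1/q)(j-i)}\varepsilon_iM_i\le C'+\frac12\max_{i\le j}M_i .$$

Here $C'$ absorbs the finitely many indices for which $\varepsilon_i$ is not small. So $(M_j)$ is bounded. Each of $\mathsf u_j,\mathsf v_j,\mathsf u_j^q,\mathsf v_j^p$ is at most $Ce_j$, and the claim follows. ∎

## 5. Proof of Theorem 1

Fix $k$ large enough for Section 3 and with $k\ge Nq(q+2)$. We construct a path satisfying (3.5).

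Identify $A$ with the triple $(\beta_1,\alpha,\beta_2)$, and write $Q_A$ for $Q$. For $z=(u,v)$ define

$$J_A(z)=\int\Big(\frac1r|\Delta v+\beta_2u+\alpha v|^r+\frac1s|\Delta u+\alpha u+\beta_1v|^s+v\Delta u+\frac12Q_A(u,v)\Big),$$

where the integral is over the domain of $z$. If $z\in W^{2,s}(\Omega)\times W^{2,r}(\Omega)$ is $k$-symmetric with zero trace, then $TLz=z$, and so

$$\Phi(Lz)=J_A(z).$$

Below, $A'$ denotes a variable coefficient triple, whose first entry is zero if $p\le1$.

**Step 1: truncation.** Let $Y$ be the space of pairs on $\mathbb R^N$ with finite norm

$$\|(u,v)\|_Y=\|u\|_1+\|u\|_{q+1}+\|\Delta u\|_s+\|v\|_1+\|v\|_{p+1}+\|\Delta v\|_r .$$

By (2.1), $J_{A'}$ is Lipschitz on bounded subsets of $Y$, uniformly for bounded $A'$.

Fix a radial $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$. We claim that $(U,V)\in Y$ and

$$\|(1-\chi_R)(U,V)\|_Y\le CR^{N-k/q}\qquad(R\ge2).\tag{5.1}$$

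The terms without derivatives are bounded by Proposition 9 and Hölder's inequality on dyadic annuli. For the Laplacians, let $\mathcal A=\{R<|x|<2R\}$ and $\mathcal A'=\{R/2<|x|<4R\}$. The interior $W^{2,s}$ estimate and the identity $N/s-a=2$ give

$$R^{-1}\|\nabla U\|_{L^s(\mathcal A)}+R^{-2}\|U\|_{L^s(\mathcal A)}\le C\big(\|G\|_{L^s(\mathcal A')}+\|U\|_{L^{q+1}(\mathcal A')}\big)\le CR^{-k/q}.$$

So $\|\Delta((1-\chi_R)U)\|_s\le CR^{-k/q}$. The same argument applies to $V$, and (5.1) follows.

**Step 2: the gain from the linear terms.** For $t\ge0$ put

$$Z_t=(t^{1/s}U,\ t^{1/r}V),\qquad h(t,A')=J_{A'}(Z_t).$$

Then $h(t,0)=\ell_k(\nu t-t^\nu)$. This function has its unique maximum at $t=1$, with value $c_k^*$. Fix $t_1>1$ such that $h(t_1,0)<0$ and $\ell_k\nu t_1>1$.

The functionals $\|\cdot\|_r^r$ and $\|\cdot\|_s^s$ are $C^1$. Hence $h$ and $\partial_{A'}h$ are jointly continuous in $(t,A')$. Using $|F|^{r-2}F=U$ and $|G|^{s-2}G=V$, we find

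$$\partial_{A'}h(1,0)[A']=-\int Q_{A'}(U,V)+\frac12\int Q_{A'}(U,V)=-\frac12\int Q_{A'}(U,V).\tag{5.2}$$

For $\delta>0$ put

$$A_\delta=(\delta^{2-d}\beta_1,\ \delta^2\alpha,\ \delta^{2+d}\beta_2).$$

Note that $2-d=(p-1)b$ is positive when $\beta_1\ne0$, and that $2+d=N-2a$. By (L), there are $\sigma\in(0,N-2a]$ and a triple $A_*$ such that, as $\delta\to0$,

$$\delta^{-\sigma}A_\delta\to A_*,\qquad\int Q_{A_*}(U,V)>0 .$$

Indeed, if $p<q$, then $A_*$ keeps only the first nonzero entry of $A$, and $\int V^2$, $\int UV$, $\int U^2$ are positive. If $p=q$, then $A_*=A$ and $U=V$.

By (5.2) and the mean value theorem, $h(t,A_\delta)\le h(t,0)-c\delta^\sigma$ for small $\delta$ and for $t$ in a fixed neighbourhood of $1$. On the rest of $[0,t_1]$, $h(t,0)$ stays a fixed amount below $c_k^*$. Hence there is $c>0$ such that, for small $\delta$,

$$\max_{0\le t\le t_1}h(t,A_\delta)\le c_k^*-c\delta^\sigma.\tag{5.3}$$

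**Step 3: the path.** Put $R=\delta^{-1/(q+1)}$ and $\rho=\delta R$. By the choice of $k$,

$$R^{N-k/q}\le\delta^N=o(\delta^\sigma),\qquad\rho^N=\delta^{N-a}=o(\delta^\sigma).$$

Define

$$z_t(x)=\chi_\rho(x)\big(t^{1/s}\delta^{-a}U(x/\delta),\ t^{1/r}\delta^{-b}V(x/\delta)\big).$$

For small $\delta$ this $k$-symmetric pair is supported in $B_{2\rho}\subset\Omega$. Scaling and (5.1) give, uniformly on $[0,t_1]$,

$$J_A(z_t)=J_{A_\delta}(\chi_RZ_t)=h(t,A_\delta)+o(\delta^\sigma).$$

Let $z^0=Tw_0$, with $w_0$ as in (3.4). It is of class $C^2$ and vanishes on the subspaces $\{\zeta_1=0\}$ and $\{\zeta_2=0\}$, which span $\mathbb R^N$. So $z^0(0)=0$ and $\nabla z^0(0)=0$. Therefore $\hat z=(1-\chi_{2\rho})z^0$ is bounded in $C^2$ uniformly in $\rho$. It vanishes on $B_{2\rho}$ and equals $z^0$ outside $B_{4\rho}$. Hence $J_A(\hat z)=\mu+O(\rho^N)$.

Set $\gamma(t)=L(\hat z+z_t)$ for $0\le t\le t_1$. The two summands have disjoint supports, so

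$$\Phi(\gamma(t))=\mu+h(t,A_\delta)+o(\delta^\sigma)$$

uniformly in $t$. By (5.3), inequality (3.5) holds for small $\delta$.

Finally, as $\delta\to0$,

$$\Psi(\gamma(t))\to\Psi(w_0)+\ell_k\nu t,\qquad\Phi(\gamma(t))\to\mu+h(t,0).$$

By (3.4) and the choice of $t_1$, the reparametrized path lies in $\mathcal P$ for small $\delta$. Proposition 7 proves Theorem 1. ∎

## 6. Proof of Theorem 2

Here $2<p<5<q$, $a+b=1$, $a<\frac12<b$ and $\mu=0$.

The positive radial HLS optimizer [Li], normalized as in Proposition 8, gives a bounded solution of $U=\Gamma(V^p)$, $V=\Gamma(U^q)$ with

$$\int U^{q+1}=\int V^{p+1}=\ell_0:=\kappa_0^{-3/2}.$$

By [HV], $V$ decays like $|x|^{-1}$. Also $U$ decays like $|x|^{-1}$, $|x|^{-1}\log|x|$ or $|x|^{2-p}$, according as $p>3$, $p=3$ or $p<3$. Since $1>2a$ and $p-2=(p+1)a>2a$,

$$V\le C(1+|x|)^{-1},\qquad U\le C(1+|x|)^{-2a}.$$

Fix a large $k$ and a ball $B$ with centre $x_0$ and $\overline B\subset\Omega_k$. Let $U_\delta=\delta^{-a}U((\cdot-x_0)/\delta)$ and $V_\delta=\delta^{-b}V((\cdot-x_0)/\delta)$. The decay bounds give, as $\delta\to0$,

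$$\int_BU_\delta^q\asymp\delta^a,\qquad\int_BV_\delta^p=O(\delta^b+\delta^{pa}|\log\delta|)=o(\delta^a),$$

$$\int_{\mathbb R^3\setminus B}(U_\delta^{q+1}+V_\delta^{p+1})=O(\delta^3+\delta^{p-2})=o(\delta^{2a}).$$

Let $f,g$ be the $k$-symmetric functions equal to $U_\delta^q1_B$ and $V_\delta^p1_B$ on $\Omega_k$. On $\Omega_k$, the functions $Kf$ and $Kg$ are given by the Green function $\mathcal G$ of $\Omega_k$. On $B\times B$ we have

$$\mathcal G(x,\xi)\ge\frac1{4\pi|x-\xi|}-C,\qquad\mathcal G(x,\xi)\ge c>0 .$$

The first bound gives

$$\frac1{2k}\int_\Omega fKg\ge\ell_0-\int_{\mathbb R^3\setminus B}(U_\delta^{q+1}+V_\delta^{p+1})-C\int_BU_\delta^q\int_BV_\delta^p=\ell_0-o(\delta^{2a}).$$

In dimension three, $K:L^1\to L^2$ is bounded. Together with the second bound, this gives $\|Kf\|_2\asymp\delta^a$ and $\|Kg\|_2=o(\delta^a)$.

Fix $t_1>1$ with $\nu t_1<t_1^\nu$ and $2k\ell_0\nu t_1>1$. Put $\gamma(t)=(t^{1/r}f,t^{1/s}g)$ for $0\le t\le t_1$. By (3.1), for $w=\gamma(t)$,

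$$\langle w,(T-T_0)w\rangle=\langle AT_0w,Tw\rangle\ge\int Q(T_0w)-C_1k^{-2}\|T_0w\|_2^2,$$

with $C_1$ independent of $k$. For large $k$ the right side is at least $\frac{\beta_1}2t^{2/r}\|Kf\|_2^2-o(\delta^{2a})$. Since $\Psi(\gamma(t))\le2k\ell_0\nu t$, we obtain, uniformly on $[0,t_1]$,

$$\Phi(\gamma(t))\le2k\ell_0(\nu t-t^\nu)-c\,t^{2/r}\delta^{2a}+o(\delta^{2a}).$$

For small $\delta$ the reparametrized path lies in $\mathcal P$, and $\max\Phi\circ\gamma<2k\ell_0(\nu-1)$. This number is at most $c_k^*$ by Lemma 4. Proposition 7 applies. ∎

## 7. Proof of Theorem 3

Suppose such a solution exists. Multiply the two equations by $x\cdot\nabla v+bv$ and $x\cdot\nabla u+au$, respectively, and integrate. This gives the Pohozaev–Mitidieri identity [Mi]

$$\mathcal B:=\int_{\partial\Omega}\partial_nu\,\partial_nv=\int_\Omega\Big(\frac{2-d}2\beta_1v^2+2\alpha uv+\frac{2+d}2\beta_2u^2\Big).\tag{7.1}$$

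Since $uv\ge0$, we have $\mathcal B\ge0$. Below we apply (2.2), with $R_0=1$, on each rotated copy of $\Omega_k$.

**Case $p<q$.** Fix $\eta\in(0,1)$ and let $\omega=(|u|-\eta|v|)_+$. Since $1\le p<q$, on $\{\omega>0\}$ we have

$$-\Delta\omega\le\eta^{-p}|u|^p-\eta|u|^q+C\eta^{-1}|u|\le C_\eta|u|,$$

with $C_\eta$ independent of $k$ and of the solution. Testing with $\omega$ gives $k^2\|\omega\|_2\le C_\eta\|u\|_2$. For large $k$, therefore, $\|\omega\|_2\le\frac12\|u\|_2$. From $u^2\le\eta uv+|u|\omega$ and Cauchy–Schwarz we get

$$\int u^2\le2\eta\int uv,\qquad\int uv\le2\eta\int v^2 .$$

If the first nonzero entry of $\beta_1,\alpha,\beta_2$ is negative, a small $\eta$ makes the right side of (7.1) negative, a contradiction. If all three vanish, then $\mathcal B=0$. This contradicts Hopf's lemma on $\partial\Omega\cap D$.

**Case $p=q$.** Now $d=0$. Put $\varphi=(u+v)/2$, $\omega=(u-v)/2$ and $\Lambda_\pm=\beta_1\pm2\alpha+\beta_2$. Since (L) fails, $\Lambda_+\le0$. We have

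$$Q(u,v)=\Lambda_+\varphi^2+2(\beta_2-\beta_1)\varphi\omega+\Lambda_-\omega^2,$$

$$-2\Delta\omega=-(|u|^{p-1}u-|v|^{p-1}v)-(\beta_2-\beta_1)\varphi-\Lambda_-\omega .$$

Test the last equation with $\omega$ and insert the result in (7.1):

$$0\le\mathcal B\le-4\int|\nabla\omega|^2-\Lambda_-\int\omega^2\le-(4k^2+\Lambda_-)\int\omega^2 .$$

For large $k$ this forces $u=v$ and $\mathcal B=0$. But then $-\Delta u=c(x)u$ with $c$ bounded, and Hopf's lemma on $\partial\Omega\cap D$ gives $\mathcal B>0$. This is a contradiction. ∎
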